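\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\h}{\mathcal H}
\newcommand{\m}{\mathcal M}
\newcommand{\um}{\overline{\mathcal M}}
\newcommand{\PP}{\mathcal P}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Polarization and covering without rectifiability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the asymptotics of best covering, and of maximal Riesz $s$-polarization for all $s\ge d$, on every compact subset of $\R^p$ whose $d$-dimensional Minkowski content and Hausdorff measure are equal, positive and finite. No rectifiability is assumed, and such sets can be purely unrectifiable. The proof rests on a sharp inequality between upper Minkowski content and Hausdorff measure and on its case of equality. We also show that our hypothesis is necessary for the covering asymptotics when $d=1$, and is not necessary when $3\le d<p$.
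\end{abstract}

\section{Introduction}
How small can the radius of $N$ equal balls be if they are to cover a given compact set? For a Jordan-measurable subset of $\R^d$, Kolmogorov and Tikhomirov \cite{KT} showed that for large $N$ the answer depends on the set only through its volume. Graf and Luschgy \cite{GL} returned to the question in the theory of quantization and asked about sets of lower dimension. Maximal Riesz polarization is a less local version of covering, in which the distance to the nearest point is replaced by the potential of all the points. Its asymptotics on subsets of $C^1$ manifolds are due to Borodachov and Bosuwan \cite{BB} for the critical exponent $s=d$, and to Borodachov, Hardin, Reznikov and Saff \cite{BHRS} for $s>d$. Hardin, Petrache and Saff \cite{HPS} extended the case $s>d$ to strongly rectifiable sets.

The most general results known to us are those of Anderson, Reznikov, Vlasiuk and White \cite{ARVW}; for covering see also Cohn and Salmon \cite{CS}. They treat covering, and polarization with $s>d$, under two hypotheses: the set is $(\h_d,d)$-rectifiable, and its Minkowski content equals its Hausdorff measure. Later work includes the quantization of rectifiable measures by Ayd{\i}n \cite{Ay} and the packing of linear sets of fractional dimension by Anderson and Damelin \cite{AD}.

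In this paper we remove the first hypothesis and add the exponent $s=d$. The second hypothesis does not imply the first: a set satisfying it may meet every Lipschitz image of $\R^d$ in a null set, so the bi-Lipschitz charts used in \cite{ARVW} are not available. Instead we prove that the upper Minkowski content of any compact set is at least its Hausdorff measure. Equality forces the set to look like a $d$-plane, at each small scale, near most of its points. The exceptional points may change from one scale to the next, but covering and polarization are not sensitive to this.

The inequality is proved for a Gaussian average of the tube volumes, which is the Wills functional in Hadwiger's integral form \cite{Had}; see \cite{Mou} for its role in information theory. We combine the I--MMSE formula \cite{GSV}, a Shannon lower bound for measures with a growth condition \cite{KD,RKB}, and a comparison of the nearest-point estimator with the conditional mean. This scheme comes from Zadik's proof of the majorizing measure theorem \cite{Z}, which builds on work of Liu; a related identity of Pathak and Zhivotovskiy is discussed there. Our contribution is to run the scheme at vanishing noise with no loss in the constant, and to analyze equality.

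Finally we ask whether the remaining hypothesis is necessary for the covering asymptotics. For rectifiable sets it is, by \cite{ARVW}. For arbitrary compact sets we prove that it is necessary when $d=1$ and not when $3\le d<p$. In the latter range some fractals are strictly cheaper to cover than a flat set of the same measure. We do not settle this converse for $d=2$.

\section{Preliminaries}
Let $A\subset\R^p$ be compact and let $\omega_N$ be a multiset of $N$ points. Put
\[
R(\omega_N,A)=\sup_{y\in A}\dist(y,\omega_N),\qquad
P_s(\omega_N,A)=\inf_{y\in A}\sum_{x\in\omega_N}|y-x|^{-s}.
\]
The unconstrained and constrained \emph{best covering radii} are
\[
\rho^*(A,N)=\inf_{\omega_N\subset\R^p}R(\omega_N,A),\qquad
\rho(A,N)=\inf_{\omega_N\subset A}R(\omega_N,A),
\]
and the corresponding \emph{maximal polarizations} are
\[
\PP_s^*(A,N)=\sup_{\omega_N\subset\R^p}P_s(\omega_N,A),\qquad
\PP_s(A,N)=\sup_{\omega_N\subset A}P_s(\omega_N,A).
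\]

\section{Notation}
Throughout, $1\le d\le p$ are integers and distances are Euclidean. We write $B_r(x)$ for a closed ball, $B_r(E)$ for the closed $r$-neighborhood of $E$, $|E|$ for Lebesgue measure, and $v_k$ for the volume of the unit ball in $\R^k$, with $v_0=1$. The Hausdorff measure $\h_d$ is built from the gauge $v_d(\diam E/2)^d$, so that $\h_d([0,1]^d)=1$. For a compact $A\subset\R^p$ let
\[
V(r)=\frac{|B_r(A)|}{v_{p-d}r^{p-d}},\qquad \um_d(A)=\limsup_{r\downarrow0}V(r).
\]
When $V$ has a limit at $0$, that limit is the \emph{Minkowski content} $\m_d(A)$.

A set is \emph{$(\h_d,d)$-rectifiable} if countably many Lipschitz images of $\R^d$ cover $\h_d$-almost all of it. It is \emph{purely unrectifiable} if each such image meets it in an $\h_d$-null set. Finally, $\gamma_t(y)=(2\pi t^2)^{-p/2}e^{-|y|^2/2t^2}$, and $C$ denotes positive constants that may change from line to line.

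\section{Main results on general compact sets}
The constants in our formulas are defined by the flat case, which we use only for cubes and balls.

\begin{known}[\cite{KT,GL,BHRS}]\label{thm:flat}
There are constants $\theta_d$ and $\sigma_{s,d}$ ($s>d$) in $(0,\infty)$ such that, for every compact $A\subset\R^d$ with $|A|>0$ and $|\partial A|=0$,
\[
\lim_{N\to\infty}N^{1/d}\rho^*(A,N)=\theta_d|A|^{1/d},\qquad
\lim_{N\to\infty}\frac{\PP_s(A,N)}{N^{s/d}}=\frac{\sigma_{s,d}}{|A|^{s/d}}.
\]
\end{known}

\begin{known}[{\cite[Theorems 4 and 5]{ARVW}}]\label{thm:rect}
The same formulas, with $\h_d(A)$ in place of $|A|$, hold in both the constrained and the unconstrained problems for every compact $(\h_d,d)$-rectifiable $A\subset\R^p$ with $\m_d(A)=\h_d(A)$.
\end{known}

Our only assumption on the compact set $A\subset\R^p$ is
\begin{equation}\label{eq:H}
0<\m_d(A)=\h_d(A)<\infty.\tag{H}
\end{equation}

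\begin{theorem}\label{thm:cov}
If $A$ satisfies \eqref{eq:H}, then
\[
\lim_{N\to\infty}N^{1/d}\rho(A,N)=\lim_{N\to\infty}N^{1/d}\rho^*(A,N)=\theta_d\h_d(A)^{1/d}.
\]
\end{theorem}

\begin{theorem}\label{thm:pol}
If $A$ satisfies \eqref{eq:H}, then for every $s>d$
\[
\lim_{N\to\infty}\frac{\PP_s(A,N)}{N^{s/d}}=\lim_{N\to\infty}\frac{\PP^*_s(A,N)}{N^{s/d}}=\frac{\sigma_{s,d}}{\h_d(A)^{s/d}},
\]
and at the critical exponent
\[
\lim_{N\to\infty}\frac{\PP_d(A,N)}{N\log N}=\lim_{N\to\infty}\frac{\PP^*_d(A,N)}{N\log N}=\frac{v_d}{\h_d(A)}.
\]
\end{theorem}

As far as we know, the last formula is new even for rectifiable sets satisfying \eqref{eq:H}.

\begin{theorem}\label{thm:dist}
Let $A$ satisfy \eqref{eq:H}, and let $\omega_N\subset\R^p$ be configurations that attain one of the limits in Theorems~\ref{thm:cov} and~\ref{thm:pol}. Then $N^{-1}\sum_{x\in\omega_N}\delta_x$ converges weak$^*$ to $\h_d(\cdot\cap A)/\h_d(A)$.
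\end{theorem}

These results follow from the next theorem. Its first assertion is classical for rectifiable sets \cite[3.2.37]{Fed}, and is elementary in general if a constant factor is allowed.

\begin{theorem}\label{thm:geom}
Every compact $A\subset\R^p$ satisfies $\um_d(A)\ge\h_d(A)$. Suppose that $0<\um_d(A)=\h_d(A)<\infty$, and let $\mu=\h_d(\cdot\cap A)$. Then \eqref{eq:H} holds, and there are compact sets $\Gamma_r\subset A$, $r>0$, with the following properties.
\begin{enumerate}
\item[(a)] As $r\downarrow0$, the set $A\setminus\Gamma_r$ can be covered by $o(r^{-d})$ balls of radius $r$ centered in $A$.
\item[(b)] Let $r_k\to0$ and $x_k\in\Gamma_{r_k}$. Put $A_k=(A-x_k)/r_k$ and $\mu_k(E)=r_k^{-d}\mu(x_k+r_kE)$. Then there is a $d$-dimensional subspace $L$ such that, along a subsequence, $\dist(\cdot,A_k)\to\dist(\cdot,L)$ locally uniformly and $\mu_k\to\h_d(\cdot\cap L)$ vaguely.
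\end{enumerate}
\end{theorem}

\begin{remark}
Theorem~\ref{thm:rect} is formulated in \cite{ARVW} for any norm. We keep to the Euclidean one because for other norms and $d<p$ the constant can depend on the tangent planes; compare \cite[Section 1.1]{Ay}. For instance, if the unit ball in $\R^3$ is a circular cylinder, then a horizontal square is covered by discs and a vertical one by squares.
\end{remark}

\section{Main results on fractal sets}
We first show that \eqref{eq:H} admits sets to which Theorem~\ref{thm:rect} does not apply, even in part.

\begin{theorem}\label{thm:ex}
For $d<p$ there is a purely unrectifiable compact set $A\subset\R^p$ with $\m_d(A)=\h_d(A)=1$.
\end{theorem}

Next we consider the converse of Theorem~\ref{thm:cov}, that is, whether the formula
\begin{equation}\label{eq:F}
\lim_{N\to\infty}N^{1/d}\rho^*(A,N)=\theta_d\h_d(A)^{1/d}\in(0,\infty)
\end{equation}
implies \eqref{eq:H}. This is trivial for $d=p$, and it holds for rectifiable sets by \cite[Theorem 7]{ARVW} and Theorem~\ref{thm:geom}.

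\begin{theorem}\label{thm:one}
For $d=1$, a compact set $A\subset\R^p$ satisfies \eqref{eq:F} if and only if it satisfies \eqref{eq:H}.
\end{theorem}

\begin{theorem}\label{thm:three}
Let $3\le d<p$. There is a self-similar set $A_-\subset\R^p$ with $0<\h_d(A_-)<\infty$ and
\[
\lim_{N\to\infty}N^{1/d}\rho^*(A_-,N)<\theta_d\h_d(A_-)^{1/d}.
\]
There is also a compact set $A\subset\R^p$ that satisfies \eqref{eq:F} although $\um_d(A)>\h_d(A)$.
\end{theorem}

The converse remains open for $d=2<p$, and we do not study the converse of Theorem~\ref{thm:pol}.

\section{Proofs}
Whenever $0<\h_d(A)<\infty$, we write $m=\h_d(A)$ and $\mu=\h_d(\cdot\cap A)$. Call a nonzero measure $\nu\le\mu$ \emph{admissible} if for some $r_0>0$
\begin{equation}\label{eq:adm}
\nu(B_r(z))\le v_dr^d\qquad\text{for all }z\in\R^p,\ r\le r_0 .
\end{equation}
There are admissible measures with $m-\nu(A)$ arbitrarily small. Indeed, the upper convex density of $A$ equals $1$ at $\mu$-almost every point \cite[Theorem 2.3]{Fal}. Fix $\ep>0$, and let $K_j$ be the set of $x\in A$ such that $\mu(U)\le(1+\ep)v_dr^d$ for every open ball $U\ni x$ of radius $r\le1/j$. These sets are closed and increase to a set of full measure, so we may take $\nu=(1+\ep)^{-1}\mu(\cdot\cap K_j)$ with $j$ large.

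\subsection{Minkowski content and Hausdorff measure}
For $E\subset\R^p$ let $\phi^E_t(y)=\exp(-\dist(y,E)^2/2t^2)$, and define
\[
W(t)=(2\pi t^2)^{-(p-d)/2}\int_{\R^p}\phi_t^A(y)\,dy .
\]
Integration over level sets gives
\begin{equation}\label{eq:avg}
W(t)=\int_0^\infty V(tu)\,\kappa(u)\,du,\qquad
\kappa(u)=(2\pi)^{-(p-d)/2}v_{p-d}\,u^{p-d+1}e^{-u^2/2},
\end{equation}
and $\kappa$ is a probability density. If $\um_d(A)<\infty$, then $V(r)\le C(1+r^d)$ for all $r>0$, so Fatou's lemma gives $\limsup_{t\downarrow0}W(t)\le\um_d(A)$.

\begin{lemma}\label{lem:key}
Let $\nu$ be admissible and $M=\nu(A)$. Consider the probability densities $u_t=M^{-1}\nu*\gamma_t$ and $w_t=\phi_t^A/\int\phi_t^A$, and their relative entropy $D(t)=\int u_t\log(u_t/w_t)\ge0$. Then
\[
\liminf_{t\downarrow0}\Big(\log\frac{W(t)}M-D(t)\Big)\ge0 .
\]
\end{lemma}

\begin{proof}
Let $X$ have law $\nu/M$, let $Z$ be an independent standard Gaussian vector, and put $Y_t=X+tZ$. The density of $Y_t$ is $u_t$. Write $\E[X\mid Y_t]=\bar x_t(Y_t)$, and set
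\[
I(t)=\E\log\frac{\gamma_t(Y_t-X)}{u_t(Y_t)},\qquad
q(t)=\frac{\E|X-\bar x_t(Y_t)|^2}{t^2},\qquad
g(t)=p-\frac{\E\dist(Y_t,A)^2}{t^2},
\]
\[
J(t)=I(t)+\frac d2\log(2\pi t^2)+\frac d2-\log M .
\]
Thus $I$ is the mutual information of $X$ and $Y_t$. Since $\E\log\gamma_t(tZ)=-\frac p2\log(2\pi t^2)-\frac p2$, expanding the logarithms in $D$ gives
\begin{equation}\label{eq:id}
\log\frac{W(t)}M-D(t)=J(t)+\frac{g(t)-d}2 .
\end{equation}
The I--MMSE formula \cite[Theorem 2]{GSV} states that $tI'(t)=-q(t)$. Hence
\begin{equation}\label{eq:Jprime}
tJ'(t)=d-q(t).
\end{equation}
The conditional mean has the least mean square error among all functions of $Y_t$. In particular $0\le q\le p$, and so $J(t)=O(\log(1/t))$ as $t\downarrow0$.

\emph{Step 1: a lower bound for $g$.} Expanding $|Y_t-a|^2$, we obtain
\[
tg(t)=\E\max_{a\in A}\Big(2\langle a-X,Z\rangle-\frac{|a-X|^2}t\Big)\ge0 .
\]
The maximum is attained at a point $\hat X_t\in A$ nearest to $Y_t$, which we choose as a Borel function of $Y_t$. For $t'>t$, use $\hat X_t$ as a competitor in the maximum for $t'$:
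\[
t'g(t')-tg(t)\ge\Big(\frac1t-\frac1{t'}\Big)\E|\hat X_t-X|^2\ge\Big(\frac1t-\frac1{t'}\Big)t^2q(t).
\]
So $tg(t)$ is nonnegative and nondecreasing, and its derivative is at least $q(t)$ almost everywhere. By \eqref{eq:Jprime} and integration by parts,
\[
g(t)-d\ge\frac1t\int_0^t(q(\tau)-d)\,d\tau=-J(t)+\frac1t\int_0^tJ(\tau)\,d\tau .
\]
The right side of \eqref{eq:id} is therefore at least $\frac12J(t)+\frac1{2t}\int_0^tJ$. It remains to prove that $\liminf_{t\downarrow0}J(t)\ge0$.

\emph{Step 2: a lower bound for $J$.} Fix $\ep>0$. By \eqref{eq:adm} there is $t_0>0$ such that, for all $t\le t_0$ and $z\in\R^p$,
\[
\int e^{-|x-z|^2/2t^2}d\nu(x)\le(2\pi t^2)^{d/2}+Me^{-r_0^2/2t^2}\le e^{\ep}(2\pi t^2)^{d/2}.
\]
Jensen's inequality now gives
\begin{align*}
-I(t)-\frac{q(t)}2
&=\E\log\Big(\frac{u_t(Y_t)}{\gamma_t(Y_t-X)}\,e^{-|X-\bar x_t(Y_t)|^2/2t^2}\Big)\\
&\le\log\int u_t(y)\int e^{-|x-\bar x_t(y)|^2/2t^2}\,\frac{d\nu(x)}M\,dy
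\le\ep+\frac d2\log(2\pi t^2)-\log M .
\end{align*}
Equivalently, $J+\ep\ge(d-q)/2=tJ'/2$. This says that $t^{-2}(J(t)+\ep)$ is nonincreasing on $(0,t_0]$. Hence $J(t)+\ep\ge(t/t_0)^2(J(t_0)+\ep)$ there, and $\liminf_{t\downarrow0}J(t)\ge-\ep$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:geom}]
We may assume $\um_d(A)<\infty$ and $\h_d(A)>0$. An $r$-separated subset of $A$ then has $O(r^{-d})$ points, so $m<\infty$. Letting $M\to m$ in Lemma~\ref{lem:key}, we get
\[
m\le\liminf_{t\downarrow0}W(t)\le\limsup_{t\downarrow0}W(t)\le\um_d(A).
\]

Suppose from now on that $\um_d(A)=m$, so that $W(t)\to m$. Assume that $V(t_k)\le m'<m$ for some $t_k\to0$. Since $|B_r(A)|$ increases with $r$, we have $V(t_ku)\le(m+m')/2$ for all $u$ in a fixed interval $[u_0,1]$ with $u_0<1$. Then \eqref{eq:avg} gives $\limsup W(t_k)<m$, a contradiction. This proves \eqref{eq:H}.

Lemma~\ref{lem:key} also gives $\limsup D(t)\le\log(m/M)$. By Pinsker's inequality $\|u_t-w_t\|_1^2\le2D(t)$, and clearly $\|u_t-m^{-1}\mu*\gamma_t\|_1\le2(m-M)/m$. Letting $M\to m$, we conclude that $\|\mu*\gamma_t-mw_t\|_1\to0$. Since $W(t)\to m$, this means that
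\[
\Delta_t(y):=\Big|(2\pi t^2)^{-d/2}\int e^{-|y-x|^2/2t^2}d\mu(x)-\phi^A_t(y)\Big|
\quad\text{satisfies}\quad\int\Delta_t=o(t^{p-d}).
\]
Put $\Delta=\Delta_r+\Delta_{2r}+\Delta_{3r}$. Choose $R=R(r)\to\infty$ so slowly that $R^{p+1}\int\Delta=o(r^{p-d})$, and define
\[
\Gamma_r=\Big\{x\in A:\ \int_{B_{Rr}(x)}\Delta\le\frac{r^p}R\Big\}.
\]
Take a maximal $r$-separated subset of $A\setminus\Gamma_r$, and let $n$ be its cardinality. The balls of radius $Rr$ about its points have overlap at most $(2R+1)^p$. Thus $nr^p/R\le(2R+1)^p\int\Delta$, which proves (a).

Now let $A_k$ and $\mu_k$ be as in (b). For $j=1,2,3$ we have
\begin{equation}\label{eq:blow}
(2\pi j^2)^{-d/2}\int e^{-|y-x|^2/2j^2}d\mu_k(x)-\phi_j^{A_k}(y)\to0\quad\text{in }L^1_{\rm loc}(dy).
\end{equation}
Integrating the case $j=3$ over the unit ball gives $\int e^{-(|x|+1)^2/18}d\mu_k(x)\le C$. Along a subsequence, $\mu_k$ therefore converges vaguely to a measure $\mu_\infty$ with the same bound, and for $j=1,2$ the integrals in \eqref{eq:blow} converge locally uniformly in $y$. Since $0\in A_k$, we may also assume that $\dist(\cdot,A_k)\to\dist(\cdot,L)$ locally uniformly, for some closed set $L\ni0$. Consequently
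\begin{equation}\label{eq:lim}
(2\pi j^2)^{-d/2}\int e^{-|y-x|^2/2j^2}d\mu_\infty(x)=e^{-\dist(y,L)^2/2j^2},\qquad y\in\R^p,\ j=1,2 .
\end{equation}

The left side of \eqref{eq:lim} is real analytic in $y$, so $\dist(\cdot,L)^2$ is real analytic on $\R^p$. Let $y\notin L$, and let $a\in L$ be a nearest point to $y$. The identity
\[
\dist(a+\tau(y-a),L)^2=\tau^2|y-a|^2
\]
holds for $\tau\in[0,1]$, hence for all real $\tau$. For $b\in L$ it gives $|a-b|^2+2\tau\langle y-a,a-b\rangle\ge0$ for all $\tau$, so $b-a\perp y-a$. Thus $L$ lies in an affine hyperplane that misses $y$. It follows that $L$ is an affine subspace, and it contains $0$. Let $l$ be its dimension.

The right side of \eqref{eq:lim} equals $(2\pi j^2)^{-l/2}\int_Le^{-|y-x|^2/2j^2}d\h_l(x)$. By uniqueness of the Laplace transform, $\mu_\infty=(2\pi j^2)^{(d-l)/2}\h_l(\cdot\cap L)$. As this holds for both $j=1$ and $j=2$, we get $l=d$ and $\mu_\infty=\h_d(\cdot\cap L)$.
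\end{proof}

\subsection{Covering, and polarization with $s>d$}
We treat covering as the case $s=\infty$. Fix $s\in(d,\infty]$. Say that a multiset $\omega$ \emph{serves $E$ at scale $r$} if every $y\in E$ satisfies
\[
\sum_{x\in\omega}\Big(\frac r{|y-x|}\Big)^s\ge1\quad(s<\infty),\qquad\dist(y,\omega)\le r\quad(s=\infty).
\]
Let $n(E,r)$ be the least cardinality of such a multiset. Put $c=\sigma_{s,d}^{-d/s}$ if $s<\infty$, and $c=\theta_d^d$ if $s=\infty$. We use three facts.
\begin{enumerate}
\item[(i)] Adding points preserves the property, and a covering of radius $r$ serves at scale $r$.
\item[(ii)] Suppose that $\omega$ serves $y$ at scale $r$, and that $y$ and $\omega$ are moved so that each distance $|y-x|$ grows by at most $\beta r$. Then the new multiset serves the new point at scale $(1+\beta)r$. Indeed, either some original distance is at most $r$, or every distance grows by a factor of at most $1+\beta$.
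\item[(iii)] If $P$ is a cube or a ball in a $d$-plane, then $r^dn(P,r)\to c\,\h_d(P)$ as $r\downarrow0$, and the points can be taken in $P$. This is Theorem~\ref{thm:flat}, since the nearest-point projection onto $P$ does not increase distances to points of $P$.
\end{enumerate}
In this subsection and the next, $A$ satisfies \eqref{eq:H}.

\begin{lemma}\label{lem:up}
As $r\downarrow0$, the set $A$ can be served at scale $r$ by at most $(cm+o(1))r^{-d}$ points of $A$.
\end{lemma}

\begin{proof}
Fix $\beta\in(0,1)$. By (iii), there is $S$ such that a $d$-cube of side $S$ is served at scale $(1+\beta)^{-1}$ by at most $c(1+2\beta)^dS^d$ of its own points. Put $b=3+S\sqrt d$ and fix $T>0$. For a closed axis-parallel cube $Q\subset\R^p$ of side $Tr$, let $Q^+$ be the concentric cube of side $(T+2b)r$.

We claim that if $r$ is small and $Q$ meets $\Gamma_r$, then $A\cap Q$ is served at scale $r$ by at most $c(1+3\beta)^dr^{-d}\mu(Q^+)$ points of $A$. Suppose this fails along a sequence $r_k\to0$. Rescale about points of $Q\cap\Gamma_{r_k}$ as in Theorem~\ref{thm:geom}(b). We may assume that the rescaled cubes $Q_k$ converge to a cube $Q_\infty\ni0$.

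Tile the limit plane $L$ by cubes of side $S$, and keep the tiles that meet $B_1(Q_\infty)$. Let $v>0$ be their total $\h_d$-measure. They lie in the open $(b-1)$-neighborhood of $Q_\infty$, which is contained in $Q_k^+$ for large $k$. Hence $v\le\liminf\mu_k(Q_k^+)$. The tiles carry at most $c(1+2\beta)^dv$ points that serve $L\cap B_1(Q_\infty)$ at scale $(1+\beta)^{-1}$. For large $k$, each of these points is within $\beta/4$ of $A_k$, and each point of $A_k\cap Q_k$ is within $\beta/4$ of $L\cap B_1(Q_\infty)$. Move the points to $A_k$. By (ii) they now serve $A_k\cap Q_k$ at scale $1$, a contradiction.

Consider the grid of cubes $Q$ of side $Tr$. The average of $\sum_Q\mu(Q^+)$ over all translates of the grid is $(1+2b/T)^pm$. Choose a translate for which the sum is at most this. Apply the claim to the cubes that meet $\Gamma_r$, and Theorem~\ref{thm:geom}(a) to the rest of $A$. The total number of points is at most
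\[
\big(c(1+3\beta)^d(1+2b/T)^pm+o(1)\big)r^{-d}.
\]
Let $T\to\infty$ and then $\beta\to0$.
\end{proof}

\begin{lemma}\label{lem:low}
Suppose that, along a sequence $r\to0$, the multiset $\omega_r\subset\R^p$ serves $A$ at scale $r$ and $\#\omega_r=O(r^{-d})$. If $E\subset A$ is compact and $U\supset E$ is open, then
\[
\liminf r^d\,\#(\omega_r\cap U)\ge c\,\mu(E).
\]
\end{lemma}

\begin{proof}
Fix an admissible $\nu$ and $\beta\in(0,1/4)$. Let $T\ge1/\beta$ be large; it will not depend on $r$. For $s<\infty$ put
\[
F(x)=\sum_{z\in\omega_r,\ |z-x|>Tr}\Big(\frac r{|z-x|}\Big)^s .
\]
We have $\nu(B_t(z))\le Ct^d$ for all $t>0$, and $s>d$. Therefore $\int F\,d\nu\le Cr^d\,\#\omega_r\,T^{d-s}$, and for large $T$ we get $\nu\{F>\beta^{s+1}\}\le\beta$. Call $x\in\Gamma_r$ \emph{good} if $F(x)\le\beta^{s+1}$. For $s=\infty$, call every point of $\Gamma_r$ good. By Theorem~\ref{thm:geom}(a) and \eqref{eq:adm}, the points that are not good have $\nu$-measure at most $\beta+o(1)$.

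Let $x$ be good and $y\in A\cap B_{(1-\beta)Tr}(x)$. If $|z-x|>Tr$, then $|z-y|\ge\beta|z-x|>r$. For $s<\infty$ such points $z$ contribute at most $\beta^{-s}F(x)\le\beta$ to the sum at $y$, and for $s=\infty$ they do not cover $y$. In both cases $\omega_r\cap B_{Tr}(x)$ serves $y$ at scale $r/(1-\beta)$.

By Theorem~\ref{thm:geom}(b), once $r$ is small, every $x\in\Gamma_r$ is the center of a flat $d$-dimensional disc of radius $(1-2\beta)Tr$ contained in $B_{\beta r}(A)$. If $x$ is good, then by (ii) the multiset $\omega_r\cap B_{Tr}(x)$ serves this disc at scale $r(1+\beta)/(1-\beta)$. For large $T$, (iii) then gives
\[
\#(\omega_r\cap B_{Tr}(x))\ge(1-C_d\beta)\,c\,v_dT^d ,
\]
where $C_d$ depends only on $d$. Integrate over the good points of $E$. For small $r$, Fubini's theorem and \eqref{eq:adm} yield
\[
(1-C_d\beta)\,c\,v_dT^d\big(\nu(E)-\beta-o(1)\big)\le\sum_{z\in\omega_r\cap U}\nu(B_{Tr}(z))\le\#(\omega_r\cap U)\,v_d(Tr)^d ,
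\]
provided $\beta<1/C_d$. Let $r\to0$, then $\beta\to0$, and then $\nu(A)\to m$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:cov}--\ref{thm:dist} for covering and for $s>d$]
By Lemmas~\ref{lem:up} and~\ref{lem:low}, $r^dn(A,r)\to cm$, and the same holds when the points are required to lie in $A$. Passing to the inverse monotone functions gives the limits in Theorems~\ref{thm:cov} and~\ref{thm:pol}.

Let $\omega_N$ attain one of these limits, and put $r_N=R(\omega_N,A)$ or $r_N=P_s(\omega_N,A)^{-1/s}$, respectively. Then $\omega_N$ serves $A$ at scale $r_N$, and $Nr_N^d\to cm$. Lemma~\ref{lem:low} and inner regularity give
\begin{equation}\label{eq:port}
\liminf_{N\to\infty}\frac{\#(\omega_N\cap U)}N\ge\frac{\mu(U)}m\qquad\text{for all open }U\subset\R^p .
\end{equation}
For probability measures this is equivalent to weak$^*$ convergence.
\end{proof}

\subsection{Polarization with $s=d$}
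\begin{lemma}\label{lem:energy}
As $\tau\downarrow0$, uniformly over probability measures $\lambda$ on $A$,
\[
\iint e^{-|x-y|^2/2\tau^2}\,d\lambda(x)\,d\lambda(y)\ge(1-o(1))\frac{(2\pi\tau^2)^{d/2}}m .
\]
\end{lemma}

\begin{proof}
Let $t=\tau/\sqrt2$ and $\phi=\phi_t^A+2^{d/2}\phi_t^{A\setminus\Gamma_t}$, where $\phi_t^\emptyset=0$. For a $d$-plane $L\ni x$ we have $\gamma_t*\phi_t^L(x)=2^{-(p-d)/2}$, while $\gamma_t*\phi_t^{\{x\}}(x)=2^{-p/2}$. Using Theorem~\ref{thm:geom}(b) on $\Gamma_t$, and the second term of $\phi$ elsewhere, we get
\[
\gamma_t*\phi\ge2^{-(p-d)/2}-o(1)\qquad\text{uniformly on }A.
\]
Next, $\|\phi^A_t\|_2^2=(\pi t^2)^{(p-d)/2}W(t/\sqrt2)$. By Theorem~\ref{thm:geom}(a), the second term of $\phi$ has squared norm $o(t^{p-d})$. The Cauchy--Schwarz inequality gives
\[
\iint\gamma_\tau(x-y)\,d\lambda\,d\lambda=\|\lambda*\gamma_t\|_2^2\ge\frac{(\int\gamma_t*\phi\,d\lambda)^2}{\|\phi\|_2^2}\ge\frac{1-o(1)}{m\,(2\pi\tau^2)^{(p-d)/2}} .\qedhere
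\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:pol} and~\ref{thm:dist} for $s=d$]
\emph{Upper bound.} Let $\nu$ be admissible and $\beta>0$. By \eqref{eq:adm}, uniformly in $z\in\R^p$,
\[
\int_{|y-z|>\beta N^{-1/d}}|y-z|^{-d}\,d\nu(y)\le v_d\log N+O(1).
\]
Let $E\subset A$ be compact and $U\supset E$ open. Remove from $E$ the balls of radius $\beta N^{-1/d}$ about the points of $\omega_N$; their total $\nu$-measure is at most $v_d\beta^d$. Integrating the potential of $\omega_N$ over the rest of $E$ gives
\begin{equation}\label{eq:crit}
P_d(\omega_N,A)\big(\nu(E)-v_d\beta^d\big)\le v_d\,\#(\omega_N\cap U)\log N+O(N).
\end{equation}
Taking $E=A$ and $U=\R^p$, we obtain $\limsup\PP_d^*(A,N)/(N\log N)\le v_d/m$. If $\omega_N$ attains the limit $v_d/m$, then \eqref{eq:crit} implies \eqref{eq:port}, and Theorem~\ref{thm:dist} follows.

\emph{Lower bound.} Fix $\beta\in(0,1)$, put $a=N^{-(1-\beta)/d}$, and define
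\[
K(z)=\frac{d\,v_d}{(2\pi)^{d/2}}\int_a^\infty e^{-|z|^2/2\tau^2}\,\frac{d\tau}{\tau^{d+1}} .
\]
With $0$ in place of $a$ this expression equals $|z|^{-d}$, so $K(z)\le|z|^{-d}$. Also $0\le K\le CN^{1-\beta}$, and $K$ is Lipschitz with constant $Ca^{-d-1}\le CN^2$.

Let $\lambda$ minimize $\iint K(x-y)\,d\lambda\,d\lambda$ among probability measures on $A$, and let $\mathcal E$ be the minimum. Lemma~\ref{lem:energy} gives
\[
\mathcal E\ge(1-\beta-o(1))\frac{v_d}m\log N .
\]
Varying $\lambda$ in the direction of a point mass shows that $K*\lambda\ge\mathcal E$ everywhere on $A$. Draw $x_1,\dots,x_N$ independently from $\lambda$. For each $y\in A$, Chernoff's bound gives
\[
\mathbb P\Big(\sum_iK(y-x_i)\le(1-\beta)N\mathcal E\Big)\le\exp\big(-\beta^2N^\beta\mathcal E/C\big).
\]
The set $A$ has an $N^{-2}$-net with $O(N^{2p})$ points. For large $N$, some outcome therefore makes the sum exceed $(1-\beta)N\mathcal E$ on the whole net. The Lipschitz bound now yields $\PP_d(A,N)\ge(1-\beta)N\mathcal E-CN$. Let $N\to\infty$ and then $\beta\to0$.
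\end{proof}

\subsection{A purely unrectifiable example}
\begin{proof}[Proof of Theorem~\ref{thm:ex}]
Put $h_j=2^{-j^2}/j$, and consider the compact set
\[
A=\Big\{\Big(\sum_{k\ge1}\xi_k2^{-k},\ y,\ \sum_{j\ge1}\xi_{j^2}h_j\Big):\ \xi_k\in\{0,1\},\ y\in[0,1]^{d-1}\Big\}\subset\R^{d+1}\subset\R^p .
\]
The projection $\pi$ onto the first $d$ coordinates maps $A$ onto $[0,1]^d$, so $\h_d(A)\ge1$. Fixing $\xi_1,\dots,\xi_k$ gives a piece of $A$ that lies over a horizontal box with sides $2^{-k},1,\dots,1$, at height at most $2^{-k}k^{-1/2}$ above it. Hence
\[
|B_r(A)|\le2^k(2^{-k}+2r)(1+2r)^{d-1}\,v_{p-d}\big(r+2^{-k}k^{-1/2}\big)^{p-d}.
\]
Choosing $k$ with $Tr\le2^{-k}<2Tr$, we get $\um_d(A)\le1+2/T$ for every $T$. By Theorem~\ref{thm:geom}, $\m_d(A)=\h_d(A)=1$. The image of $\mu$ under $\pi$ dominates Lebesgue measure on $[0,1]^d$ and has the same mass, so the two coincide. In particular, the digits $\xi_k$ are independent and uniform under $\mu$.

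Let $b_j=\lceil\log_2(10j)\rceil$, and let $E_j$ be the event that $\xi_{j^2}=0$ and the next $b_j$ digits equal $1$. For $j\ge3$ these events are independent, and $\mu(E_j)\ge1/(40j)$. So $\mu$-almost every $x\in A$ belongs to infinitely many of them.

If $x\in E_j$, then $x_1\in[a-h_j/10,a]$ for an odd multiple $a$ of $2^{-j^2}$. Points of $A$ with first coordinate in $(a,a+h_j)$ share the first $j^2-1$ digits of $x$ and have $\xi_{j^2}=1$. They are higher than $x$ by at least $h_j-\sum_{i>j}h_i>h_j/2$. Therefore $\pi(A\cap B_{h_j/2}(x))$ lies in
\[
\{u\in\R^d:\ |u-\pi x|\le h_j/2,\ u_1\le x_1+h_j/10\}.
\]
It follows that $\liminf_{r\downarrow0}\mu(B_r(x))/(v_dr^d)<1$ almost everywhere. A rectifiable set of finite measure has density $1$ at almost all of its points \cite[3.2.19]{Fed}. Hence $A$ has no rectifiable subset of positive measure.
\end{proof}

\subsection{The converse in dimension one}
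From now on $s=\infty$, so $n(E,r)$ is the covering number and $c=\theta_d^d$.

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Assume \eqref{eq:F}. Since $\theta_1=1/2$, it says that $2r\,n(A,r)\to m$. For $g>0$, call two points of $A$ equivalent if they are joined by a chain in $A$ with steps of length at most $g$. Let $k(g)<\infty$ be the number of classes.

We first show that $gk(g)\to0$. Let $\nu$ be admissible, let $g$ be small, and let $a_1,\dots,a_{k(g)}$ be the $\nu$-measures of the classes. A ball of diameter $w\le g$ meets at most one class and has $\nu$-measure at most $w$. Thus
\[
\sum_i\big(w\max\{1,\lceil a_i/w\rceil\}-a_i\big)\le w\,n(A,w/2)-\nu(A).
\]
The average of the $i$-th term over $w\in[g/2,g]$ is $g\,\chi(a_i/g)$, where
\[
\chi(a)=2\int_{1/2}^1\big(w\max\{1,\lceil a/w\rceil\}-a\big)\,dw .
\]
This function is continuous and positive on $[0,\infty)$ and tends to $3/8$ at infinity, so $\inf\chi>0$. Hence $\limsup_{g\downarrow0}gk(g)\le C(m-\nu(A))$ with an absolute constant $C$, and $gk(g)\to0$.

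Fix $\beta>0$, and put $t=\beta r$ and $g=\beta t$. Take a minimal covering of $A$ by balls of radius $t$, and join two centers when their distance is at most $2t+g$. This graph has at most $k(g)$ components. Order the centers so that each one, except the first in its component, is joined to an earlier one. Since $|B_R(x)\setminus B_R(x')|\le v_{p-1}R^{p-1}|x-x'|$, we obtain
\[
|B_r(A)|\le k(g)\,v_p(r+t)^p+n(A,t)(2t+g)\,v_{p-1}(r+t)^{p-1}.
\]
Therefore $\um_1(A)\le m(1+\beta/2)(1+\beta)^{p-1}$. Letting $\beta\to0$ and applying Theorem~\ref{thm:geom} gives \eqref{eq:H}. The opposite implication is Theorem~\ref{thm:cov}.
\end{proof}

\subsection{Fractals that are cheaper to cover than flat sets}
The idea is to shrink the balls of an optimal covering of a cube slightly, delete what is left uncovered, and restore the lost measure by corrugating the rest. In this subsection $d\ge3$, and the constants $C$ depend only on $d$.

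Let $Q_R\subset\R^d$ denote a cube of side $R$. Then
\begin{equation}\label{eq:cube}
n(Q_R,1)\le c(R+2)^d .
\end{equation}
To see this, take a minimal covering of $Q_S$ and average, over the translates of $Q_R$ inside $Q_S$, the number of balls meeting the translate. The average is at most $n(Q_S,1)(R+2)^d/(S-R)^d$. Now let $S\to\infty$.

\begin{lemma}\label{lem:holes}
For every $\ep>0$ there are arbitrarily large integers $j$ such that, with $\delta=2^{-j}$, some set $\Lambda\subset\R^d$ satisfies
\[
\#\Lambda\le c(\delta^{-4}+6)^d,\qquad
\big|\{y\in[0,1]^d:\ \dist(y,\Lambda)>(1-\delta)\delta^4\}\big|\le\frac{\ep\delta^2}j .
\]
\end{lemma}

\begin{proof}
Fix integers $j_1<j_2$. Let $\Omega$ be the set of centers of a minimal covering of $Q=[0,2^{4j_2}]^d$ by unit balls, and put $f=\dist(\cdot,\Omega)$. The balls centered in a cube of side $R$ could be replaced by a covering of the concentric cube of side $R+2$. By minimality and \eqref{eq:cube}, every cube of side $R$ therefore contains at most $c(R+4)^d$ points of $\Omega$.

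It follows that the Voronoi cell of $x\in\Omega$ in $Q$ is a convex polytope in $B_1(x)$ with at most $C$ facets. So it is a union of at most $C$ simplices contained in $B_1(x)$. The form $(1-|y-x|^2)^{-(d+1)/2}dy$ is the volume element of the Klein model of hyperbolic $d$-space, and hyperbolic simplices have uniformly bounded volume \cite{HM}. Since $(d+1)/2\ge2$, the integral of $(1-f)^{-2}$ over each cell is at most $C$. Summing over the cells gives
\[
\sum_{j\ge1}4^j\,\big|\{y\in Q:\ f(y)>1-2^{-j}\}\big|\le\frac43\int_Q(1-f)^{-2}\le C|Q| .
\]

Given $j_1$, choose $j_2$ so that $\ep\sum_{j=j_1}^{j_2}1/j>C$. Then for some $j\in[j_1,j_2]$ the set $\{f>1-\delta\}$ fills a proportion at most $\ep\delta^2/j$ of $Q$. Split $Q$ into cubes of side $\delta^{-4}$; the same bound holds in one of them. Keep the points of $\Omega$ within distance $1$ of that cube, and rescale by $\delta^4$.
\end{proof}

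The next lemma is Lalley's renewal argument \cite{Lal}, in the form we need.

\begin{lemma}\label{lem:renew}
Let $A=\bigcup_i\psi_i(A)$ be compact, where the $\psi_i$ are finitely many similitudes with ratios $\ell_i<1$ and $\sum\ell_i^d=1$. Suppose that some quotient $\log\ell_i/\log\ell_k$ is irrational, and that the sets $\psi_i(A)$ are at mutual distances greater than $2r_0$. Then $z(r)=r^dn(A,r)$ satisfies
\[
\lim_{r\downarrow0}z(r)=\frac{\sum_i\ell_i^d\int_{r_0}^{r_0/\ell_i}z(r)\,dr/r}{\sum_i\ell_i^d\log(1/\ell_i)} .
\]
\end{lemma}

\begin{proof}
For $r\le r_0$ a ball of radius $r$ meets at most one piece, so $z(r)=\sum\ell_i^dz(r/\ell_i)$. Put $\tau_i=\log(1/\ell_i)$ and $Z(u)=z(r_0e^{-u})$. For $u\ge0$,
\[
Z(u)=\sum_{\tau_i\le u}\ell_i^dZ(u-\tau_i)+\sum_{\tau_i>u}\ell_i^d\,z(r_0e^{\tau_i-u}).
\]
This is a renewal equation for the non-arithmetic distribution $\sum\ell_i^d\delta_{\tau_i}$. The last sum is bounded, piecewise continuous and compactly supported. By the renewal theorem \cite[XI.1]{Fel}, $Z(u)$ converges to the integral of that sum divided by the mean $\sum\ell_i^d\tau_i$.
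\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
We work in $\R^{d+1}\subset\R^p$; enlarging the ambient space changes neither $\h_d$ nor the covering numbers. Identify $Q=[0,1]^d$ with $Q\times\{0\}$, and let $\pi$ be the projection onto $\R^d$. Let $\ep>0$ be small in terms of $d$, and take $j$, $\delta$, $\Lambda$ from Lemma~\ref{lem:holes}. Put
\[
\eta=\ep\delta^2/j,\qquad h=\delta^6,\qquad\ell=\delta^9,\qquad\cos\alpha=1-2\eta .
\]
We take $j$ so large that $\delta^3\le\ep\eta$.

\emph{Construction.} Let $f(y)=\tan\alpha\cdot\dist(y_1,2h\mathbb Z)$ for $y\in\R^d$, and let $\Sigma$ be the graph of $f$ over $Q$. Then $0\le f\le h$, and $\Sigma$ consists of flat boxes with sides $h/\cos\alpha,1,\dots,1$. On each box lay a grid of mesh $(1+\delta^3)\ell$. In every grid cell contained in the box, place a concentric $d$-cube of side $\ell$. These cubes have total measure at least $(1-C\delta^3)/\cos\alpha$, and their mutual distances are at least $\delta^3\ell\cos\alpha$.

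Discard the cubes whose projections are not contained in $B_{(1-\delta/2)\delta^4}(\Lambda)$. Since $\ell\sqrt d<\delta^5/2$, those projections lie in the exceptional set of Lemma~\ref{lem:holes}. The remaining cubes thus have measure at least $(1-C\delta^3-\eta)/(1-2\eta)>1$, so there are more than $\ell^{-d}$ of them. Keep $\ell^{-d}+1$ cubes, and shrink two of these to sides $\ell',\ell''\in[\ell/2,\ell]$ with $(\ell')^d+(\ell'')^d=\ell^d$ and $\log\ell'/\log\ell$ irrational. We obtain cubes $Q_i\subset\Sigma$ whose sides $\ell_i$ satisfy $\sum\ell_i^d=1$.

Let $\psi_i$ be a similitude of $\R^{d+1}$ taking $Q$ onto $Q_i$, and let $A_-$ be the attractor. Each $\psi_i$ maps $B_{2h}(Q)$ into itself. Hence
\[
A_-\subset B_{2h}(Q),\qquad\psi_i(A_-)\subset B_{2h\ell}(Q_i),
\]
and the pieces $\psi_i(A_-)$ are at mutual distances at least $\delta^3\ell/2$.

\emph{Hausdorff measure.} The natural coverings show that $\h_d(A_-)<\infty$. Let $\lambda$ be the self-similar probability measure with weights $\ell_i^d$. The sets $R_{ik}=\pi\psi_i(\pi Q_k)\subset\R^d$ are disjoint, and
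\[
|R_{ik}|=\cos^2\alpha\cdot\lambda(\psi_i\psi_k(A_-)),\qquad
\diam\big(\psi_i\psi_k(A_-)\cup\psi_i(\pi Q_k)\big)\le Ch\ell .
\]
So if a Borel set $E$ meets $\psi_i\psi_k(A_-)$, then $R_{ik}\subset B_{Ch\ell}(\pi E)$. When $\diam E\ge\delta^3\ell/2$, the isodiametric inequality in $\R^d$ gives
\[
\lambda(E)\le\frac{v_d(\frac12\diam E+Ch\ell)^d}{\cos^2\alpha}\le(1+C\eta)\,v_d\Big(\frac{\diam E}2\Big)^d .
\]
A set $E$ of smaller diameter meets at most one piece $\psi_i(A_-)$, and replacing it by $\psi_i^{-1}(E)$ does not change $\lambda(E)/(\diam E)^d$. Iterating, we see that the bound $\lambda(E)\le(1+C\eta)v_d(\diam E/2)^d$ holds for all $E$. Therefore
\begin{equation}\label{eq:Hlow}
\h_d(A_-)\ge1-C\eta .
\end{equation}

\emph{Covering numbers.} Put $z(r)=r^dn(A_-,r)$ and $r_0=\delta^3\ell/8$. The map $y\mapsto(y,f(y))$ is Lipschitz with constant $1/\cos\alpha$, and $A_-\subset B_{2h\ell}(\Sigma)$. Lifting coverings of $Q$ by this map and using \eqref{eq:cube}, we get
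\[
z(r)\le c(1+C\eta)\qquad\text{for }r_0\le r\le2r_0/\ell=\delta^3/4 .
\]
The lift of $\Lambda$ covers $A_-$ with radius $(1-\delta/2)\delta^4/\cos\alpha+2h\ell\le(1-\delta/4)\delta^4$. Hence
\[
z(r)\le c(1+6\delta^4)^d(1-\delta/8)^d\le c(1-\delta/8)\qquad\text{for }(1-\delta/4)\delta^4\le r\le(1-\delta/8)\delta^4 .
\]
The last interval lies in every $[r_0,r_0/\ell_i]$ and has logarithmic length at least $\delta/8$. Also $\log(1/\ell_i)\le7j$. Lemma~\ref{lem:renew} therefore gives
\[
\lim_{r\downarrow0}z(r)\le c\Big(1+C\eta-\frac{\delta^2}{448j}\Big)=c\Big(1+C\eta-\frac{\eta}{448\ep}\Big).
\]
For small $\ep$, this and \eqref{eq:Hlow} show that $\lim z(r)<c\,\h_d(A_-)$, which is the first assertion.

\emph{A set satisfying \eqref{eq:F}.} For large $k$, divide $[0,1]^{d+1}$ into $k^{d+1}$ equal cells. Choose one ratio $\ell_i$ for each cell, within a factor $2$ of $k^{-(d+1)/d}$, so that $\sum\ell_i^d=1$ and some quotient of the logarithms is irrational. Map $[0,1]^{d+1}$ homothetically onto the cube of side $\ell_i$ concentric with the $i$-th cell, and let $A_+$ be the attractor. Then $\h_d(A_+)\le C$, and the pieces of $A_+$ are more than $1/(2k)$ apart.

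With $r_0=1/(10k)$ we have $n(A_+,r)\ge k^{d+1}$ on $[r_0,2r_0]$. By Lemma~\ref{lem:renew},
\[
\lim_{r\downarrow0}r^dn(A_+,r)\ge\frac k{C\log k}>c\,\h_d(A_+)
\]
once $k$ is large. The difference $\lim r^dn(\cdot,r)-c\,\h_d(\cdot)$ is homogeneous of degree $d$ and additive over disjoint compact sets. It is negative for $A_-$ and positive for $A_+$. So it vanishes for the disjoint union $A$ of $A_-$ and a suitably scaled copy of $A_+$; that is, $A$ satisfies \eqref{eq:F}.

Suppose that $A$ satisfied \eqref{eq:H}. Apply Lemma~\ref{lem:low} to minimal coverings of $A$, with $E=A_-$ and $U$ a small neighborhood of $A_-$. This gives $\lim z(r)\ge c\,\h_d(A_-)$, which is false. By Theorem~\ref{thm:geom}, $\um_d(A)>\h_d(A)$.
\end{proof}

\end{document}
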